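\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\vi}{\mathsf{vi}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabular}{lp{0.75\textwidth}}
\multicolumn{2}{l}{#1}\\
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabular}\par\medskip}

\title{Safe Set in Time $2^{o(k\log k)}$,\\ and Barriers for Safe Set and Vertex Integrity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-empty vertex set $S$ of a graph $G$ is safe if every component of $G[S]$ is at least as large as each component of $G-S$ next to it. The published algorithms for finding a safe set of size $k$ take time $k^{O(k)}n^{O(1)}$. We show that this can be beaten, and that single-exponential time would require new algorithms for satisfiability:
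(1) 3-SAT with $m$ clauses reduces to \textsc{Safe Set} with $k=O(m/\log m)$;
(2) binary constraint satisfaction with $m$ constraints and domain size $m^{1/3}$ reduces to \textsc{Vertex Integrity} and to \textsc{Connected Safe Set} with $k=O(m)$; and
(3) \textsc{Safe Set} can be solved in time $2^{O(k\log^{4/5}k)}n^{O(1)}$, and \textsc{Connected Safe Set} in time $2^{O(k\log^{2/3}k)}n^{O(1)}$.
The algorithms use the recent refutation of the Exponential Time Hypothesis. By (1), for \textsc{Safe Set} such a refutation is necessary.
\end{abstract}

\section{Introduction}

Two vertex sets of a graph $G=(V,E)$ are \emph{adjacent} if an edge joins them, and a set is \emph{connected} if it induces a connected subgraph. We identify components with their vertex sets. A non-empty set $S\subseteq V$ is \emph{safe} if $|C|\ge|D|$ whenever a component $C$ of $G[S]$ is adjacent to a component $D$ of $G-S$. This notion is due to Fujita, MacGillivray and Sakuma~\cite{FMS}. It is a close relative of the \emph{vertex integrity} $\vi(G)$, the minimum over $S\subseteq V$ of $|S|$ plus the size of a largest component of $G-S$. Both measure how cheaply a network can be broken into small parts.

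For both, the standard algorithm finds a connected set of $k+1$ vertices and branches on which of them to delete. This gives time $k^{O(k)}n^{O(1)}$, as shown by Drange, Dregi and van~'t~Hof~\cite{DDH} for vertex integrity and by Belmonte et al.~\cite{BHKLOO} for safe sets. Drange et al.\ asked whether vertex integrity can be computed in time $2^{O(k)}n^{O(1)}$. The same question arises for safe sets, and the known lower bounds do not address it in either case.

We study how much of the factor $\log k$ in the exponent is needed. The Exponential Time Hypothesis (ETH) was refuted in two preprints of October 2026~\cite{Ant,OAI}, so we state our lower bounds as reductions that do not depend on any hypothesis.

\subsection*{Our results}

\begin{enumerate}
\item There is a polynomial-time reduction from 3-SAT with $m$ clauses to \textsc{Safe Set} with $k=O(m/\log m)$ (Theorem~\ref{thm:sat}).

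\item There are polynomial-time reductions from binary constraint satisfaction with $m$ constraints and domain size $D$ to \textsc{Vertex Integrity}, \textsc{Component Order Connectivity} and \textsc{Connected Safe Set}, with parameter $O(m+D^3)$ (Theorem~\ref{thm:vi}).

\item \textsc{Safe Set} can be solved deterministically in time $2^{O(k\log^{4/5}k)}n^{O(1)}$, and \textsc{Connected Safe Set} in time $2^{O(k\log^{2/3}k)}n^{O(1)}$ (Theorem~\ref{thm:alg}).
\end{enumerate}

The best bound we know for 3-SAT is $2^{O(m/\sqrt{\log m})}$~\cite{OAI,Gas}. By the first result, solving \textsc{Safe Set} in time $2^{o(k\sqrt{\log k})}n^{O(1)}$ would improve it. The same result shows that the exponent of Belmonte et al.\ could not have been lowered to $o(k\log k)$ without refuting the ETH.

The second result gives a barrier for the question of Drange et al. A single-exponential algorithm for \textsc{Vertex Integrity} would imply
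\[
\mathrm{NTIME}(t)\subseteq\mathrm{DTIME}\bigl(2^{O(t/\log t)}\bigr)
\]
for multitape Turing machines. Already exponent $o(k\sqrt{\log k})$ would improve the best bound we know for sparse constraint satisfaction over domains of polynomial size.

The third result breaks the $k^{O(k)}$ bound for both safe set problems. It does not meet the barriers: these lie at the power $1/2$ of $\log k$, while our algorithms reach $4/5$ and $2/3$. Closing these gaps remains open.

\subsection*{Previous work}

\'Agueda et al.~\cite{Agu} proved that both safe set problems are fixed-parameter tractable in $k$, using Courcelle's theorem. Belmonte et al.~\cite{BHKLOO} obtained the running times $2^kk^{3k}n^{O(1)}$ and, in the connected case, $2^kk^kn^{O(1)}$. They also showed that polynomial kernels would collapse the polynomial hierarchy.

Drange et al.~\cite{DDH} derived from the ETH that deleting $k$ vertices to leave components of size at most $\ell$ needs time $2^{\Omega(k\log\ell)}$. Their instances have $\ell$ much larger than $k$, so the argument leaves room for time $2^{O(k+\ell)}n^{O(1)}$. Structural parameterizations of vertex integrity are studied in~\cite{Gima,HLVY}.

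The refutation of the ETH has led to subexponential algorithms for many problems~\cite{KKN,KPSXZ} and for simulating nondeterministic machines~\cite{SS}. We use the version for constraint satisfaction proved by Gaspers~\cite{Gas}. It does not speed up $k^{O(k)}$ searches in general, since it needs sparse constraints; see~\cite{Mol} for the case of $k\times k$ \textsc{Clique}. Obtaining such constraints is the main work in our algorithms.

\section{Definitions and Preliminaries}

Logarithms are binary, $[k]=\{1,\dots,k\}$, and $n$ is the number of vertices. We consider the following problems.

\problem{\textsc{Safe Set} (SS)}{A graph $G$ and an integer $k$.}{Does $G$ have a safe set with at most $k$ vertices?}

\problem{\textsc{Vertex Integrity} (VI)}{A graph $G$ and an integer $k$.}{Is $\vi(G)\le k$?}

\noindent
\textsc{Connected Safe Set} (CSS) requires the safe set to be connected. \textsc{Component Order Connectivity} (COC) asks for at most $k$ vertices whose deletion leaves components of size at most $\ell$. We parameterize it by $k+\ell$.

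For a non-empty vertex set $A$ of a connected graph, let $\st(A)$ be the minimum size of a connected set containing $A$. Such a set can be found in time $3^{|A|}n^{O(1)}$~\cite{DW}.

\subsection*{Constraint satisfaction}

A constraint satisfaction problem (CSP) is \emph{binary} if each constraint involves two variables. The \emph{width} of a constraint is the sum of the logarithms of the domain sizes of its variables. The next theorem is the only recent result that our proofs use, and only Section~\ref{sec:alg} needs it.

\begin{theorem}[Gaspers~{\cite[Theorem 27]{Gas}}, following~\cite{Ant,OAI}]\label{thm:csp}
Suppose that the constraints of a CSP take values in a commutative ring, and that their widths are at most $B$ and sum to $L$. The sum, over all assignments, of the product of the constraints can be computed deterministically with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations. A ring operation and an evaluation of a constraint each count as one operation.
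\end{theorem}

With values in $\{0,1\}$ and the ring of integers modulo $2^{\lceil L\rceil+1}$, this counts solutions. Fixing the variables one bit at a time then finds a solution within the same bound.

\subsection*{Some observations}

A graph has a safe set of size at most $k$ if and only if one of its components does, and the same holds for connected safe sets. If $G$ is connected and $S$ is safe, then every component of $G-S$ has at most $|S|$ vertices.

The following is a form of the Steiner tree completion used in~\cite{BHKLOO}.

\begin{observation}\label{obs:cert}
Let $G$ be connected with $n\ge k$. Let $Y$ be the union of non-empty sets $Y^1,\dots,Y^p$, where $p\ge1$, and let $c_1+\dots+c_p\le k$. Suppose that for each $i$,
\begin{enumerate}
\item[(i)] we are given a connected superset of $Y^i$ with at most $c_i$ vertices, and
\item[(ii)] every component of $G-Y$ adjacent to $Y^i$ has at most $c_i$ vertices.
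\end{enumerate}
Then a safe set of size at most $k$ can be found in polynomial time. It is connected if $p=1$.
\end{observation}

\begin{proof}
Grow the $i$-th given set to a connected set $S_i$ of exactly $c_i$ vertices, and let $S=\bigcup_iS_i$. Suppose that a component $D$ of $G-S$ has a neighbor $v\in S_i$, and let $C$ be the component of $G[S]$ containing $v$. Follow a path in $S_i$ from $v$ to $Y^i$, and let $y\in Y^j$ be its first vertex in $Y$. The component of $G-Y$ containing $D$ is adjacent to $y$, so $|D|\le c_j$. Since $y\in C$, we have $S_j\subseteq C$, and so $c_j\le|C|$.
\end{proof}

\section{3-SAT-hardness with solution size $O(m/\log m)$}\label{sec:sat}

In this section each vertex of a safe set is made to carry $\Omega(\log m)$ bits of a satisfying assignment on average.

The bits are packed into words, and a word is encoded by choosing one of polynomially many vertices. Within a small group of words, the size of a single component of $G-S$ can test all pairwise constraints at once. The difficulty is to pass a word between groups, because the vertices that are not chosen must not join the groups into one large component. We pass it through $G[S]$. The chosen vertex attaches a forced vertex to a component of $G[S]$ whose \emph{size} encodes the word, and a path with one deleted vertex compares two such sizes.

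\paragraph{Grouped instances:}
A \emph{grouped instance} has variables with domain $\{0,\dots,D-1\}$. They are partitioned into $D\nu$ ordered pairs $(x,x')$, called \emph{equations}. There are also disjoint \emph{groups} of $t\ge2$ variables each, and some variables may be in no group. Every two variables of a group have a set of allowed pairs of values. A \emph{solution} uses only allowed pairs and has $x=x'$ for each equation. It is \emph{balanced} if each value is taken by exactly $\nu$ equations.

The first step uses the classical routing scheme of Clos and Bene\v{s}~\cite{Ben}. We assume that $m$ is large and that every clause has exactly three literals, with repetitions allowed.

\begin{lemma}\label{lem:group}
From a 3-CNF formula with $m$ clauses one can compute in polynomial time a list of grouped instances with common parameters
\[
t=O(m^{1/4}),\qquad D\le m^{1/10},\qquad D\nu=O(m/\log m).
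\]
If the formula is satisfiable, one of them has a balanced solution. Otherwise none has a solution.
\end{lemma}

\begin{proof}
Let $w=3\lfloor(\log m)/30\rfloor$, $D=2^w$ and $r=\lceil(3m/w)^{1/4}\rceil$. View $[r]^4\times[w]$ as the bit positions of $r^4$ words. Give each clause three positions in one word, one for each occurrence of a variable in it. Let $\pi$ cyclically permute the occurrences of each variable and fix the unused positions. The formula is satisfiable if and only if some $\pi$-invariant assignment of bits satisfies every clause.

Every permutation of a product $A\times B$ is a composition of three permutations that change only the second, only the first, and only the second coordinate, respectively. To see this, draw for each element an edge from its first coordinate to that of its image. The resulting bipartite multigraph is $|B|$-regular, so it has a proper edge coloring with color set $B$. Use the color as the intermediate second coordinate. By induction on the number of coordinates, $\pi=\pi_9\circ\dots\circ\pi_1$, where each $\pi_j$ changes only one of the five coordinates.

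For $j\in[9]$ and $u\in[r]^4$, create $w$-bit variables $\mathrm{in}_j(u)$ and $\mathrm{out}_j(u)$. Add the $N=9r^4=O(m/\log m)$ equations $\mathrm{out}_j(u)=\mathrm{in}_{j+1}(u)$, with indices modulo $9$. For each $j$, partition $[r]^4$ into parallel lines such that $\pi_j$ keeps every bit within its line. The $t=2r$ variables with index $j$ on a line form a group.

Require that bit $\pi_j(p)$ of $\mathrm{out}_j$ equal bit $p$ of $\mathrm{in}_j$ for every position $p$, and that the words $\mathrm{in}_1(u)$ satisfy their clauses. Each requirement concerns one or two variables of a group, so allowed pairs can express them all. This system has a solution if and only if the formula is satisfiable.

To obtain balance, take a polynomial-size sample space of pairwise independent uniform masks $\sigma_e\in\{0,1\}^w$, one for each equation $e$. For each sample point, make a copy of the system in which the values of both variables of $e$ are renamed by $\alpha\mapsto\alpha\oplus\sigma_e$. Fix a solution. The number of equations with a given renamed value has mean $N/D$ and variance at most $N/D$. By Chebyshev's inequality, the probability that some value occurs more than $2N/D$ times is at most $D^2/N<1$.

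Let $\nu=\lceil2N/D\rceil$, and add to each copy $D\nu-N$ equations on new variables outside the groups. In some copy these can be set so as to balance the solution.
\end{proof}

\paragraph{Choice gadget:}
The graph will have a set $F$ of \emph{forced} vertices, some of which are called \emph{anchors}. A \emph{choice gadget} consists of a new forced vertex, its \emph{pin}, adjacent to $D$ new vertices $o_0,\dots,o_{D-1}$, its \emph{options}. Each option is also adjacent to exactly one anchor.

\paragraph{Construction:}
Given a grouped instance, let $q=2\nu+t^2D^2$ and build $G$ as follows.
\begin{itemize}
\item For each value $\alpha$, create anchors $a_\alpha$ and $b_\alpha$ with \emph{thresholds}
\[
\theta(a_\alpha)=q+\alpha,\qquad \theta(b_\alpha)=q+D-1-\alpha .
\]
Each such anchor $f$ is the first vertex of its own path of $\theta(f)-2\nu$ forced vertices. One more anchor $z$ is the first vertex of a path of $q+D$ forced vertices.

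\item For each equation $e=(x,x')$, create choice gadgets for $x$, $x'$ and $e$. Their options $o_\alpha$ are adjacent to $a_\alpha$, $b_\alpha$ and $z$, respectively.

\item For each equation $e=(x,x')$, create a \emph{comparison path}. It consists of $q$ new vertices, the options $o_0,\dots,o_{D-1}$ of $e$, and $q$ further new vertices, in this order. Join its first vertex to the pin of $x$ and its last vertex to the pin of $x'$.

\item For every two variables of a group and each allowed pair of values, add a \emph{pair vertex} adjacent to the two corresponding options. If a group has $P$ pair vertices, give it a \emph{core}, which is a new path with $q-t(D-1)-P+\binom t2\ge1$ vertices. Join the first vertex of the core to $a_0$ and to all options of the variables of the group.

\item Let $k=|F|+3D\nu$, so that $k-|F|$ is the number of pins. Give the pins threshold $3$ and the remaining forced vertices threshold $1$. To each $f\in F$, attach $2k+1$ pendant paths of $\theta(f)$ new vertices each, its \emph{guards}.
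\end{itemize}
The graph is connected and has polynomial size. Counting the pair vertices that are cut off is the usual way to encode cliques in separation problems, as in~\cite{DDH}.

Call $S$ \emph{regular} if it consists of $F$ and one option of each choice gadget. A regular set assigns values to the variables, and it has the following properties.
\begin{enumerate}
\item[(R1)] $G[S]$ has one component per anchor. It consists of the path of the anchor and two vertices from each gadget whose chosen option is adjacent to the anchor.

\item[(R2)] If the gadget of $e=(x,x')$ chooses $o_\gamma$, its comparison path leaves two components of $G-S$. One has size $q+\gamma$ and is adjacent to the pin of $x$. The other has size $q+D-1-\gamma$ and is adjacent to the pin of $x'$. Their other neighbors lie in the component of $z$.

\item[(R3)] The component of $G-S$ containing a core has size $q$ plus the number of pairs of variables in its group whose values are not allowed.
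\end{enumerate}
For (R3), this component consists of the core, the $t(D-1)$ options that are not chosen, and all pair vertices of the group except those whose two neighbors are chosen.

\begin{lemma}\label{lem:fwd}
If the grouped instance has a balanced solution, then $G$ has a safe set of size $k$.
\end{lemma}

\begin{proof}
Take the regular set in which the three gadgets of each equation choose its value. By (R1) and balance, the components of $a_\alpha$ and $b_\alpha$ have sizes equal to their thresholds. The component of $z$ has size at least $q+D$. In particular, every component of $G[S]$ has at least $q\ge3$ vertices.

Thus no guard is larger than the component next to it, and by (R2) the same holds for the parts of the comparison paths. By (R3), the components of the cores have size $q$. All other components of $G-S$ are single vertices.
\end{proof}

\begin{lemma}\label{lem:bwd}
If $G$ has a safe set $S$ of size at most $k$, then the grouped instance has a solution.
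\end{lemma}

\begin{proof}
Each $f\in F$ has at least $k+1$ guards that avoid $S$. Components of $G-S$ have at most $k$ vertices, so $f\in S$. By safety, the component of $f$ in $G[S]$ has at least $\theta(f)$ vertices.

Hence every pin has a neighbor in $S$. The neighborhoods of the pins are pairwise disjoint and avoid $F$. So $S$ consists of $F$ and exactly one neighbor of each pin. Suppose that such a neighbor is not an option. It is then an end of a guard or of a comparison path, and its other neighbor is neither forced nor adjacent to a pin. The component of the pin therefore has size $2$, which is below its threshold. This shows that $S$ is regular.

By (R1) and the threshold of $a_\alpha$, at least $\nu$ equations $(x,x')$ have $x=\alpha$. There are $D\nu$ equations, so this number is exactly $\nu$ for every $\alpha$. The same argument applies to $x'$ and $b_\alpha$. Thus the components of $a_\alpha$ and $b_\alpha$ have sizes equal to their thresholds, and $\sum x=\sum x'$, where both sums range over the equations.

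By (R2), if the gadget of $(x,x')$ chooses $o_\gamma$, then $x'\le\gamma\le x$. Since the sums agree, $x=x'$ for every equation. Finally, each core is adjacent to $a_0$, whose component has size $q$. By (R3), all pairs of values are allowed.
\end{proof}

\begin{theorem}\label{thm:sat}
There is a polynomial-time many-one reduction from 3-SAT with $m$ clauses to \textsc{Safe Set} with $k=O(m/\log m)$. Hence, for non-decreasing $f\ge1$, an algorithm for \textsc{Safe Set} with running time $2^{kf(k)}n^{O(1)}$ yields one for 3-SAT with running time $2^{O(mf(m)/\log m)}$.
\end{theorem}

\begin{proof}
Apply the construction to every instance from Lemma~\ref{lem:group}. All the graphs have the same budget $k=O(D\nu+t^2D^3)=O(m/\log m)$. Output their disjoint union. Correctness follows from Lemmas~\ref{lem:fwd} and~\ref{lem:bwd}.
\end{proof}

\section{A barrier for vertex integrity and connected safe sets}\label{sec:vi}

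The preceding reduction needs many components in $G[S]$. For the other problems we communicate through the sizes of the components of $G-S$ alone. Encoding a number by how a gadget is divided between two heavy components is also an idea in the hardness proofs of~\cite{HLVY}. Here the components must stay linear in the number of deleted vertices.

\begin{theorem}\label{thm:vi}
Binary CSP with $m$ constraints and domain size $D$ reduces in polynomial time to each of VI, COC, SS and CSS, with parameter $O(m+D^3)$.
\end{theorem}

\begin{corollary}\label{cor:ntime}
Let $f\ge1$ be non-decreasing, and suppose that one of these four problems can be solved in time $2^{kf(k)}n^{O(1)}$, where $k$ is its parameter. Then:
\begin{enumerate}
\item binary CSP with $m$ constraints and domain size at most $m^{1/3}$ can be solved in time $2^{O(m\,f(O(m)))}$;
\item $\mathrm{NTIME}(t)\subseteq\mathrm{DTIME}(2^{O(t f(t)/\log t)})$ for multitape Turing machines and every time-constructible $t$ that is at least the input length.
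\end{enumerate}
\end{corollary}

For comparison, Theorem~\ref{thm:csp} gives both conclusions with $\sqrt{\log k}$ in place of $f(k)$. We know of no better bound for either.

\paragraph{A circulation problem:}
Let the domain be $\{0,\dots,D-1\}$. We may assume that every variable occurs in a constraint and that every constraint allows some pair. Replace each variable by a path of copies, one per occurrence, joined by equality constraints. There are now at most $3m$ constraints, and the bipartite incidence graph of variables and constraints has maximum degree at most $3$. Properly color its edges with $0,1,2$.

We define a digraph with a list of allowed values on each arc. It has two nodes $v,v'$ for each variable or constraint $v$, and the following arcs.
\begin{itemize}
\item For an incidence $xC$ of color $i$, the arcs $(x,C)$ and $(C',x')$ have the list $\{\alpha D^i:0\le\alpha<D\}$.
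\item For a variable $x$ whose incidences have color set $I$, the arc $(x',x)$ has the list $\{\alpha\sum_{i\in I}D^i:0\le\alpha<D\}$.
\item For a constraint $C$ whose incidences have colors $i$ and $j$, the arc $(C,C')$ has the list of all $\alpha D^i+\beta D^j$ such that $C$ allows $(\alpha,\beta)$.
\end{itemize}
A \emph{list circulation} picks a value from each list so that inflow equals outflow at every node. A solution of the CSP gives a list circulation directly. Conversely, base-$D$ representations are unique. So conservation at $x$ makes all incidences of $x$ carry the same digit, and conservation at $C$ makes its two digits an allowed pair.

The digraph has $a=O(m)$ arcs, at most four at each node. All lists lie in $\{0,\dots,M\}$, where $M=D^3$.

\paragraph{Construction:}
Let $\ell=a+24M+17$ and build $G$ as follows.
\begin{itemize}
\item A node with out-degree $d^+$ and in-degree $d^-$ becomes a clique, its \emph{hub}, with $\ell-2d^+-(3M+2)d^-$ vertices.

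\item An arc with list $\lambda_1<\dots<\lambda_r$ becomes a \emph{channel} with layers
\[
P_0,\{c_1\},P_1,\dots,\{c_r\},P_r .
\]
Consecutive layers are completely joined. So are $P_0$ and the hub of the tail, and $P_r$ and the hub of the head. The sizes are $|P_0|=3\lambda_1+2$, $|P_r|=3(M-\lambda_r)+2$, and $|P_j|=3(\lambda_{j+1}-\lambda_j)-1$ for $0<j<r$.

\item Add $a+\ell+1$ isolated cliques of size $\ell$.
\end{itemize}
Each $P_j$ has at least two vertices, so the only single vertices that cut a channel are the $c_j$. Deleting $c_j$ leaves $3\lambda_j+2$ vertices on the side of the tail and $3(M-\lambda_j)+2$ on the side of the head. If we delete one such vertex from each channel and nothing else, the component of a hub has size
\begin{equation}\label{eq:hub}
\ell+3(\text{outflow}-\text{inflow}).
\end{equation}

\begin{lemma}\label{lem:circ}
If there is a list circulation, then some set of exactly $a$ vertices leaves only components of size at most $\ell$. If $\vi(G)\le a+\ell$, then there is a list circulation.
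\end{lemma}

\begin{proof}
The first statement follows from~\eqref{eq:hub}. For the second, let $S$ witness $\vi(G)\le a+\ell$. Some isolated clique avoids $S$, so $|S|\le a$.

Every hub has at least $a+12M+9$ vertices. Thus no hub is contained in $S$, and any two hubs together have more than $a+\ell$ vertices. The remaining vertices of two hubs therefore lie in different components of $G-S$. It follows that $S$ cuts each of the $a$ channels, and so consists of one vertex $c_j$ from each.

Now $|S|=a$, so all components have size at most $\ell$. By~\eqref{eq:hub}, outflow is at most inflow at every node. The differences sum to zero, so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
Lemma~\ref{lem:circ} gives the instance $(G,a+\ell)$ of VI and the instance $(G,a,\ell)$ of COC.

For SS and CSS, add $\ell-a$ universal vertices and use the budget $\ell$. These vertices and the $a$ vertices of Lemma~\ref{lem:circ} form a connected safe set. Conversely, the graph has more than $2\ell$ vertices, so a safe set of size at most $\ell$ contains every universal vertex. Its other vertices solve the instance $(G,a,\ell)$ of COC.
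\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ntime}]
The first part is immediate. For the second we use the block decomposition of Hopcroft, Paul and Valiant~\cite{HPV}. Let $b=\lceil\varepsilon\log t\rceil$ for a small constant $\varepsilon$ depending on the machine. Cut the tapes into blocks of $b$ cells and time into $r=\lceil t/b\rceil$ segments of $b$ steps. We let the machine idle once it halts.

Try all sequences of blocks that hold the heads at the starts of the segments. A head moves by at most one block per segment, so there are $2^{O(r)}$ sequences. During a segment, each head stays in a \emph{window} of three blocks.

For a fixed sequence, create one variable per segment. Its value describes a valid run of $b$ steps, including the initial state, the offsets of the heads and the contents of the windows. The domain has size $2^{O(b)}$, which is at most $r^{1/3}$ for small $\varepsilon$ and large $t$.

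Require consecutive segments to agree on the state and the head positions. Require each block of a window to start with the contents it had after the last earlier segment whose window included it, or with its initial contents if there is no such segment. Require the run to start correctly and to accept. These are $O(r)$ constraints on one or two variables each, and the unary ones can be absorbed into binary ones. Theorem~\ref{thm:vi} gives an instance with parameter $O(t/\log t)$.
\end{proof}

\section{Algorithms in time $2^{o(k\log k)}$}\label{sec:alg}

\begin{theorem}\label{thm:alg}
There are deterministic algorithms that solve \textsc{Safe Set} in time $2^{O(k\log^{4/5}k)}n^{O(1)}$ and \textsc{Connected Safe Set} in time $2^{O(k\log^{2/3}k)}n^{O(1)}$. They return a solution if one exists.
\end{theorem}

We divide the choice of a solution among many \emph{parties} and verify safety with little communication between them. Theorem~\ref{thm:csp} then searches over all that they might communicate. Two kinds of dependence are too dense to be communicated directly.
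\begin{itemize}
\item One deletion may change the sizes of many components of $G-S$. We handle this in Lemma~\ref{lem:blocks} by refining a known separator.
\item One component of $G-S$ may have to be compared with many components of $G[S]$. We handle this in Lemma~\ref{lem:sample} by sampling.
\end{itemize}

Assume that $k$ is large, as otherwise brute force takes polynomial time. Set
\[
(s,g)=\begin{cases}
(\lceil\log^{4/5}k\rceil,\ \lceil\log^{1/5}k\rceil)&\text{for SS,}\\
(\lceil\log^{2/3}k\rceil,\ 1)&\text{for CSS.}
\end{cases}
\]
The number of parties is $K=2^s=k^{o(1)}$. A \emph{word} has $O(\log k)$ bits.

\subsection*{Combining messages}

Suppose that there are $k^{O(1)}$ \emph{keys}. Each party has an explicit list of \emph{messages}, and a message writes one word on each of at most $\beta$ keys. Each key has a polynomial-time \emph{condition} on the words written on it. A choice of one message per party is \emph{valid} if all conditions hold.

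\begin{lemma}\label{lem:msg}
Let $K\le\beta\le M\le k^2$. If some valid choice writes at most $M$ words in total, then a valid choice can be found in time
\[
2^{O\left(M\log k/\sqrt{\log(2+M/\beta)}\;+\;(KM/\beta)\log k\right)}
\]
times a polynomial in the size of the lists.
\end{lemma}

\begin{proof}
Order the keys and consider the promised choice. A key receives at most $K\le\beta$ words. So the keys can be cut greedily into at most $M/\beta+1$ intervals that each receive at most $2\beta$ words. Try all boundaries for these intervals and all numbers $n_{ij}$ of words written by party $i$ in interval $j$. This accounts for the second term of the exponent.

Create a variable $x_{ij}$ whose value is a list of $n_{ij}$ pairs, each consisting of a key in interval $j$ and a word. One constraint per party says that its variables form one of its messages. One constraint per interval says that the conditions of its keys hold. The widths are $O(\beta\log k)$ and sum to $O(M\log k)$. Apply Theorem~\ref{thm:csp}.
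\end{proof}

\subsection*{Refining a separator}

We first solve the \emph{compression version} of the problems. Here $G$ is connected, and we are given a non-empty set $X$ of at most $2k$ vertices such that every component of $G-X$ has at most $2k$ vertices. We assume $n>k$, as otherwise $V$ is a solution.

Fix a solution $S$ for the analysis. To \emph{guess} information means to try all bit strings of the stated length. We abandon a branch when a stated size bound fails, and we test every set before returning it. Thus only the branch in which all guesses are correct needs to be analyzed.

Guess $W_0=X\cap S$. Call a component of $G-X$ \emph{free} if all its neighbors lie in $W_0$. Let $U$ be the union of
\begin{itemize}
\item the set $X$ and all components that are not free, and
\item for each $w\in W_0$, the $k+1$ largest free components adjacent to $w$, or all of them if there are fewer.
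\end{itemize}
Call the remaining components \emph{outer}. Vertices outside $S$ have degree less than $2k$, so $|U|=O(k^3)$. Put $Y=S\cap U$. Every component of $G-Y$ is either outer or a component of $G-S$ contained in $U$.

We now enlarge $X$ inside $U$, always knowing $W=X\cap Y$. The vertices of $X\setminus W$ are \emph{terminals}. We maintain a partition of the terminals into \emph{classes}, each contained in one component of $G-Y$. Every terminal starts as a class by itself. A \emph{piece} is a component of $G[U]-X$.

The next proof grows a subcubic forest, a standard device for packing and covering paths between terminals~\cite{BHJ}.

\begin{lemma}\label{lem:blocks}
By guessing $O(ks)$ bits, we can compute in polynomial time a set $X$ of size $O(k)$, the set $W$, the classes, and a partition of $U\setminus X$ into \emph{blocks}, each a union of pieces, such that:
\begin{enumerate}
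\item no edge joins two different classes;
\item each block contains at most $k/K$ vertices of $Y$ and is adjacent to $O(k/K)$ classes;
\item the blocks adjacent to two or more classes have $O(k)$ adjacencies with classes in total.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $K$ pieces contain more than $k/K$ vertices of $Y$. Guess these pieces with $O(K\log k)$ bits. Their union has at most $2kK$ vertices, so its intersection with $Y$ can be guessed with $O(ks)$ bits. Add this intersection to $X$. Call the resulting pieces \emph{regions}, and process them one at a time.

A region $R$ adjacent to at most one class becomes a block. Otherwise, guess $t=|R\cap Y|\le k/K$ in unary. If $t=0$, merge the classes adjacent to $R$ and make $R$ a block. Suppose now that $t\ge1$.

Add to $G[R]$ one \emph{class node} for each adjacent class, joined to the neighbors of that class in $R$. In this graph, grow a forest $T$ from the empty forest. As long as possible, add a path that
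\begin{itemize}
\item starts at a class node outside $T$,
\item has all its internal vertices in $R\setminus V(T)$, and
\item ends at another class node outside $T$ or at a vertex of degree $2$ in $T$.
\end{itemize}
The forest has maximum degree at most $3$, and its leaves are exactly its class nodes. Let $\lambda$ be their number and let $Z$ be the set of vertices of degree $3$. Then $|Z|\le\lambda$, and $T$ has at most $\lambda/2$ trees.

Suppose that $\lambda\ge8t$. Guess which vertices of $Z$ lie in $Y$ and which maximal paths of degree-$2$ vertices of $T$ meet $Y$. These $O(\lambda)$ bits determine which leaves are connected in $T-Y$. Merge the corresponding classes. Since $T-Y$ has at most $\lambda/2+2t\le3\lambda/4$ components, the number of classes drops by at least $\lambda/4$. Then build a new forest for $R$.

Eventually $\lambda<8t$. We claim that each component $Q$ of $G[R]-Z$ is then adjacent to at most one class outside $T$. If $Q$ meets $T$ and is adjacent to such a class, a shortest path from that class through $Q$ to $T$ could be added to $T$. If $Q$ avoids $T$ and is adjacent to two such classes, a path between them could be added. This proves the claim.

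Add $Z$ to $X$ and guess $Z\cap Y$. Go through the components $Q$ of $G[R]-Z$. If $Q$ is currently adjacent to two or more classes, guess whether it meets $Y$, and merge these classes if it does not. At most $t$ components are found to meet $Y$, and their union becomes one block. By the claim, this block is adjacent to at most $\lambda+|Z|+t\le17t$ classes. Every other $Q$ is adjacent to at most one class and becomes a block by itself.

Processing other regions creates no terminal adjacent to $R$, so these bounds persist. At the end, merge classes that are joined by an edge. The numbers $t$ sum to at most $k$, which gives $|X|=O(k)$ and the three properties.

It remains to count the bits guessed for the regions. Each region uses $O(t)$ bits, plus $O(1)$ bits for each unit decrease in the number of classes. Only $O(k)$ classes are ever created, so the total is $O(k)$.
\end{proof}

\subsection*{Configurations and demands}

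Call the blocks and the classes \emph{units}. They partition $U\setminus W$. The \emph{scope} of a block is the set of classes adjacent to it, and the scope of a class $A$ is $\{A\}$.

Order the units so that those with the same one-element scope are consecutive. Weight each unit by its number of vertices in $Y$. Add the size of its scope if that size is at least two, and add one if it is the first unit with a given one-element scope. By Lemma~\ref{lem:blocks}, each weight is $O(k/K)$ and the total is $O(k)$. So the order can be cut into $K$ intervals, possibly empty, of weight $O(k/K)$ each. Guess their boundaries with $O(K\log k)$ bits.

Party $i$ receives the $i$-th interval. Let $U_i$ be the union of its units and $\mathcal A_i$ the union of their scopes. For a suitable $b=\Theta(k/K)$ with $b\ge2k/K$, we have $|Y\cap U_i|\le b$ and $|\mathcal A_i|\le b$ for all $i$.

A \emph{configuration} of party $i$ consists of a set $Y_i\subseteq U_i\setminus X$ of at most $b$ vertices and a \emph{tag} $(j,z)\in[|X|]\times[k]$ for each class in $\mathcal A_i$. The tag is meant to give the name and the size of the component containing the class. A configuration takes $O(b\log k)$ bits, and it determines the following.
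\begin{itemize}
\item Its \emph{parts} are the classes contained in $U_i$ and the components of $G[U_i\setminus(X\cup Y_i)]$. We require that all classes adjacent to such a component have the same tag. If there are any, the component inherits this tag.

\item The \emph{bound} of a part or class with tag $(j,z)$ is $z$. The bound of a part without a tag is its size.

\item For $y\in W\cup Y_i$, the \emph{demand} $d_i(y)$ is the largest bound of a part of party $i$, or of a class in $\mathcal A_i$, that is adjacent to $y$. It is $0$ if there is none.
\end{itemize}

Number the components of $G-Y$ that contain terminals. The \emph{true} configuration has $Y_i=Y\cap U_i$ and tags each class with the number and the size of its component. For $y\in S$, let $c(y)$ be the size of its component in $G[S]$. Since $S$ is safe, the true demands satisfy $d_i(y)\le c(y)$.

There may be $\Omega(Kk)$ demands on $W$. Most of them can be replaced by one guessed lower bound $\varphi$, by a sampling argument in the style of Clarkson~\cite{Cla}.

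\begin{lemma}\label{lem:sample}
By guessing $O(ks)$ bits, we can compute a function $\varphi$ on $W$ with $\varphi(w)\le c(w)$ such that, for the true demands, the sets $E_i=\{w\in W:d_i(w)>\varphi(w)\}$ satisfy
\[
\sum_i|E_i|=O(gk)\qquad\text{and}\qquad |E_i|\le g^2k/K\ \text{ for all } i.
\]
\end{lemma}

\begin{proof}
For CSS, guess $|S|$ and let $\varphi$ be this constant. Then every $E_i$ is empty.

For SS, we take $\varphi(w)=\max_{i\in J}d_i(w)$ for a set $J$ of parties, where an empty maximum is $0$. Put each party into $J$ independently with probability $1/g$. For a fixed $w$, sort the parties by decreasing $d_i(w)$. Those with $w\in E_i$ come before every member of $J$, so their expected number is at most $g$. By Markov's inequality, some $J$ has $|J|\le3K/g$ and $\sum_i|E_i|\le3g|W|$.

Only $O(K/g)$ parties have $|E_i|>g^2k/K$. Add them to $J$. This empties their sets $E_i$ and enlarges no other. Guessing $J$ and the true configurations of its members takes $O((K/g)\,b\log k)=O(k\log k/g)=O(ks)$ bits.
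\end{proof}

\subsection*{Connecting the solution}

We certify the components of $G[S]$ by \emph{records}. Each record has an \emph{account} $(r,c)\in U\times[k]$ and is of one of two kinds.
\begin{itemize}
\item A \emph{root} gives $r$ the \emph{label} $(r,c,0)$. It \emph{covers} $r$ and costs $1$.

\item A \emph{link} has a vertex $p\in U$, a non-empty set $C\subseteq U\setminus\{p\}$ and a depth $h\in[k]$. It gives $p$ the label $(r,c,h-1)$ and each vertex of $C$ the label $(r,c,h)$. It covers $C$ and costs $\st(C\cup\{p\})-1$. We allow only links of cost at most $k$.
\end{itemize}

The \emph{true} records are defined as follows. For each component of $G[S]$ that meets $Y$, take a spanning tree rooted at a vertex $r\in Y$. Create a root with account $(r,c(r))$. For each vertex $p\in Y$ of the tree and each child $p'$ of $p$, let $C$ be the set of topmost vertices of $Y$ in the subtree of $p'$. If $C\neq\emptyset$, create a link with $p$, $C$ and the same account. Its depth is the number of vertices of $Y$ on the tree path from $r$ to $p$.

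These records cover each vertex of $Y$ exactly once and give consistent labels. The cost of a link is at most the number of vertices on the tree paths from $p'$ to $C$. These vertex sets avoid $r$ and are disjoint for different links. Hence the records of an account $(r,c)$ cost at most $c$ in total.

Call a true link \emph{large} if $|C|>k/K$. There are at most $K$ large links. For such a link $p'\notin Y$, since otherwise $C=\{p'\}$. So the tree paths from $p'$ run through an outer component until they reach $C$, which gives $C\subseteq W_0$. Guess for each $w\in W_0$ which large link covers it, if any, and guess the other data of the large links. This takes $O(ks)$ bits.

Give the large links to an extra party $0$, whose choice is fixed. Distribute the other true records greedily among parties $1,\dots,K$, so that each party covers at most $2k/K\le b$ vertices.

\subsection*{The messages}

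A \emph{move} of party $i\ge1$ is a configuration together with a set of records. The records must cover at most $b$ vertices, counted with multiplicity, and must not give two different labels to a vertex. There are $2^{O(b\log k)}$ moves. The keys, the words written by a move, and the conditions are as follows. Nothing is written on a key for which the move has nothing to report.
\begin{enumerate}
\item[(M1)] On a class in $\mathcal A_i$, the party writes its tag. All tags written on a class must agree.

\item[(M2)] On a tag $(j,z)$, it writes the total size of its parts with that tag. The sum must be at most $z$.

\item[(M3)] On a vertex $y\in U$, it writes the label that its records give to $y$, if any, and whether they cover $y$. It also writes $d_i(y)$ if $y\in Y_i$, or if $y\in W$ and $d_i(y)>\varphi(y)$.

If $y\in W$ or anything is written on $y$, then $y$ must be covered and all its labels must be the same triple $(r,c,h)$. Moreover, $c$ must be at least every demand written on $y$, and at least $\varphi(y)$ if $y\in W$.

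\item[(M4)] On an account $(r,c)$, it writes the total cost of its records with that account. The sum must be at most $c$.

\item[(M5)] On one further key, it writes the number of its roots and the sum of their values $c$. These values must sum to at most $k$ over all parties. For CSS there must be exactly one root.
\end{enumerate}
The words of party $0$ are fixed, and we treat them as part of the conditions.

\begin{lemma}\label{lem:complete}
There is a valid choice in which each party $i\ge1$ writes $O(g^2k/K)$ words, and $O(gk)$ words are written in total.
\end{lemma}

\begin{proof}
Use the true configurations and records. The parts with tag $(j,z)$ partition the $j$-th component, which gives (M1) and (M2). Only vertices of $Y$ are written on in (M3). Each $y\in Y$ is covered, and the second entry of its label is $c(y)$, which bounds the demands and $\varphi$. We verified (M4) above. Condition (M5) holds because the roots belong to distinct components of $G[S]$. Party $i$ writes $O(b)+|E_i|$ words, so Lemma~\ref{lem:sample} gives the counts.
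\end{proof}

Lemma~\ref{lem:msg} may return a valid choice other than this one, so we also need the converse.

\begin{lemma}\label{lem:sound}
From any valid choice we can compute a safe set of size at most $k$ in time $2^{O(k)}n^{O(1)}$. For CSS it is connected.
\end{lemma}

\begin{proof}
Take moves that produce the chosen messages, and let $Y'=W\cup\bigcup_iY_i$. We will apply Observation~\ref{obs:cert} to $Y'$.

First consider a component $D\subseteq U$ of $G-Y'$. If $D$ has no terminal, it is a part without a tag, and its bound is $|D|$. Suppose that $D$ has a terminal. Consecutive terminals on a path in $D$ lie in the same class or are adjacent to a common part. By (M1), all parts meeting $D$ therefore have the same tag $(j,z)$, and by (M2) we get $|D|\le z\le k$. In both cases,
\begin{equation}\label{eq:bound}
\text{every vertex of $D$ lies in a part whose bound is at least $|D|$.}
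\end{equation}
This also shows that $Y'\ne\emptyset$. Otherwise $W_0=\emptyset$ and $U=V$, so $V$ would be a component with a terminal, contradicting $n>k$.

By (M3), every vertex of $Y'$ has exactly one label. Partition $Y'$ according to the account in the label, and fix an account $(r,c)$ that occurs. The vertex $p$ of a link with this account is covered by the root $(r,c)$ or by a link of smaller depth with the same account. Hence this root is among the records.

Start with $\{r\}$, and add a minimum connected superset of $C\cup\{p\}$ for each link of the account, in order of increasing depth. At each step $p$ is already present. So the set stays connected and grows by at most the cost of the link. It ends up containing all vertices labeled with this account, and by (M4) it has at most $c$ vertices. This is condition (i). By (M5) the values $c$ sum to at most $k$, and in particular $|Y'|\le k$.

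For condition (ii), let $D$ be a component of $G-Y'$ adjacent to a vertex $y\in Y'$ with account $(r,c)$. Suppose first that $D$ is outer. Then $y\in W_0$, and $U$ contains $k+1$ free components that are adjacent to $y$ and at least as large as $D$. One of them avoids $Y'$ and so is a component of $G-Y'$. It therefore suffices to treat $D\subseteq U$.

Let $v\in D$ be a neighbor of $y$. If $y\in W$, then~\eqref{eq:bound} gives $d_i(y)\ge|D|$ for the party $i$ with $v\in U_i$. If $y\in Y_i$, then $v$ lies in the block of $y$ or in a class of $\mathcal A_i$, and again $d_i(y)\ge|D|$. This demand is either written on $y$ or at most $\varphi(y)$. By (M3), $c\ge|D|$.

Observation~\ref{obs:cert} now gives the safe set. For CSS only one account occurs, so the set is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
In the compression version we guess $O(ks)$ bits in total. In each branch, listing the messages and computing the costs of the links takes time $2^{O(k)}n^{O(1)}$. Choose $\beta=\Theta(g^2k/K)$ and $M=\Theta(gk)$ according to Lemma~\ref{lem:complete}, discard the messages with more than $\beta$ words, and apply Lemma~\ref{lem:msg}. We have $\log(M/\beta)=\Theta(s)$ and $KM/\beta=k^{o(1)}$. So the exponent of the running time is
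\[
O\left(ks+\frac{gk\log k}{\sqrt s}\right),
\]
which is $O(k\log^{4/5}k)$ for SS and $O(k\log^{2/3}k)$ for CSS. Correctness follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}.

We obtain the set $X$ by iterative compression~\cite{RSV}. Treat each component of the input separately, so let $G$ be connected with vertices $v_1,\dots,v_n$. Let $H_j$ be $G[\{v_1,\dots,v_j\}]$ with a new universal vertex $u$. If $G$ has a safe set $S$ of size at most $k$, then every $H_j$ has a connected safe set of size at most $k+1$: take $u$ and $S\cap V(H_j)$, and pad this set to $\min\{k+1,j+1\}$ vertices.

Start with $X_0=\{u\}$. Given a safe set $X_{j-1}$ of $H_{j-1}$ of size at most $k+1$, run the compression version on $H_j$ with budget $k+1$ and $X=X_{j-1}\cup\{v_j\}$. This is allowed, since the components of $H_j-X$ have at most $k+1$ vertices. Reject if it finds no solution, and otherwise call the solution $X_j$. Finally, run the compression version on $G$ with budget $k$ and $X=(X_n\setminus\{u\})\cup\{v_1\}$.
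\end{proof}

\end{document}
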